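\documentclass[prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\fb}{\,\mathrm{fb}^{-1}}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\fs}{\,\mathrm{fs}}

\begin{document}

\title{Dark photons from decay-time weights at LHCb}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a dark photon search that leaves no gap in coupling between the resonant and displaced regimes. It rests on a sum rule: the proper decay times of all dark photons in a lepton-pair sample add up to a value that does not depend on the kinetic mixing. We construct one fixed event weight and prove a coupling-independent lower bound on its significance, valid for all lifetimes up to five times the decay-time resolution. The bound allows for non-Gaussian backgrounds, and for our benchmark tails no other weight can guarantee the same significance with 10\% less data. With the dimuon backgrounds of the existing LHCb projection, the luminosity needed to close the gap falls by a factor of 4.5--6.7. Rescaling published simulated yields, we estimate that LHCb can close the gap up to dark photon masses of about 190, 330, and 440\,MeV with 15, 50, and 300\,fb$^{-1}$. The charm-meson search reaches about 100\,MeV with 15\,fb$^{-1}$.
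\end{abstract}

\maketitle

\section{Introduction}

A dark photon $A'$ is a massive vector boson that mixes kinetically with the photon \cite{Holdom}. At low energies it is described by
\begin{equation}
\mathcal L\supset-\tfrac14F'_{\mu\nu}F'^{\mu\nu}+\tfrac12m^2A'_\mu A'^\mu+\epsilon eA'_\mu J^\mu_{\rm EM},
\end{equation}
and we assume that it decays only to standard model (SM) particles. Searches for prompt resonances constrain large $\epsilon^2$ \cite{prompt,LHCb}. Beam dumps and FASER constrain small $\epsilon^2$, where the lifetime $\tau$ is long \cite{FASER}. A wide band between them is still unexplored (see Ref.~\cite{review} for a review).

Ilten, Thaler, Williams, and Xue showed that LHCb can cover most of this band for $m\lesssim100\MeV$, using $D^{*0}\to D^0A'$ decays in $15\fb$ of data \cite{ITWX}. An inclusive dimuon search was proposed next \cite{ISTWX} and has been carried out \cite{LHCb}. Inclusive displaced dielectrons were simulated in a study of true muonium \cite{TM}, and LHCb is examining $\pi^0,\eta\to\gamma e^+e^-$ decays in Run~3 data \cite{FIPs}. The latest LHCb projection known to us \cite{Snowmass} is the union of those in Refs.~\cite{ITWX,ISTWX}, joined in the intervening mass range by a line of roughly constant lifetime.

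These projections treat the resonant and displaced searches separately, as do the HPS analysis \cite{HPS} and the Belle~II study of Ref.~\cite{Ferber}. The resonant search weakens as $\epsilon^2$ falls, and the displaced search weakens as $\epsilon^2$ rises. A gap opens where $\tau$ is comparable to the decay-time resolution $\sigma_t$. Williams combined a prompt and a displaced bin in one likelihood, and found this nearly optimal except at $\tau\sim\sigma_t$ \cite{Williams}. Reference~\cite{ITWX} suggested that such a combination might help with the gap, but did not evaluate it.

In this paper, we determine how much data is needed to close the gap and give a search that closes it. The number $S$ of $A'\to\ell^+\ell^-$ decays obeys
\begin{equation}
S\,\tau=\frac{9\pi\hbar}{2\alpha^2N^2}\,b ,
\label{eq:sumrule}
\end{equation}
where $b$ is the number of SM $\gamma^*\to\ell^+\ell^-$ pairs per unit mass and $N$ counts the open decay channels. The right side does not contain $\epsilon$. A measurement of the mean decay time in a mass bin therefore has the same significance $Z_1$ at every coupling, even when $\tau\ll\sigma_t$. A better event weight gives
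\begin{equation}
Z\ge g\,Z_1\quad\text{for all }\tau\le5\sigma_t ,
\label{eq:main}
\end{equation}
with $g=1.94$--$2.18$ for our benchmark backgrounds. Separate resonant and displaced searches fall to $0.92\,Z_1$ or below at their weakest point. The scalings $S\propto\epsilon^2$ and $\tau\propto\epsilon^{-2}$ are well known, but to our knowledge their product has not been used as an observable, and no bound like Eq.~(\ref{eq:main}) has been given.

Equations~(\ref{eq:sumrule}) and (\ref{eq:main}) are derived analytically, the latter within a stated model of the detector response. The absolute luminosities are estimates based on published simulations. We have performed no simulation of our own.

The paper is arranged as follows. Section~\ref{sec:rates} derives the sum rule and estimates the SM rate, and Sec.~\ref{sec:lhcb} specifies the selection and resolutions. The search and its reach are presented in Sec.~\ref{sec:search}. We discuss improvements in Sec.~\ref{sec:improve}, compare with earlier strategies in Sec.~\ref{sec:compare}, and conclude in Sec.~\ref{sec:summary}. The appendices contain the proof of the bound, a treatment of mass--time correlations, and an estimate for Belle~II.

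\section{Signal and Background Rates}
\label{sec:rates}

\subsection{Dark Photon Decays}

The total width of the $A'$ is
\begin{equation}
\Gamma=\frac{\hbar}{\tau}=\frac{N\alpha\epsilon^2m}{3},\qquad N=\psi_e+\psi_\mu+R .
\label{eq:width}
\end{equation}
Here $\psi_\ell=(1+2m_\ell^2/m^2)\beta_\ell$ above threshold and zero below it, $\beta_\ell=(1-4m_\ell^2/m^2)^{1/2}$, and $R$ is the $e^+e^-\to{\rm hadrons}$ cross section at $s=m^2$ in units of $4\pi\alpha^2/3s$. Below the dimuon threshold, $N\simeq1$. We label the coupling by
\begin{equation}
\lambda\equiv\frac{\sigma_t}{\tau}=\frac{\epsilon^2}{\epsilon_\sigma^2},\qquad
\epsilon_\sigma^2=\frac{2.7\times10^{-4}}{N}\,\frac{\rm MeV}{m}\,\frac{\rm fs}{\sigma_t}.
\end{equation}

\subsection{A Sum Rule for Decay Times}

At leading order in $\alpha$ and for $m\ll m_Z$, the $A'$ and the off-shell photon couple to the same current. For any production process and any kinematic selection, their rates at pair mass $q$ are related by \cite{BEST,ISTWX}
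\begin{equation}
\frac{d\sigma_{A'}}{d\sigma_{\gamma^*}}=\frac{\epsilon^4q^4}{(q^2-m^2)^2+m^2\Gamma^2}.
\label{eq:ratio}
\end{equation}
The $A'$--$\gamma^*$ interference is prompt, odd about the pole, and smaller than the resonant term by $\mathcal O(\alpha N)$ after smearing, so we drop it. The SM density in $q^2$ is $b/2m$. Integrating over the narrow peak gives
\begin{equation}
S=\frac{\pi}{2}\,\frac{\epsilon^4m^2}{\Gamma}\,b=\frac{3\pi}{2}\,\frac{\epsilon^2m}{\alpha N}\,b .
\label{eq:S}
\end{equation}
Multiplying by $\tau=3\hbar/(N\alpha\epsilon^2m)$ yields Eq.~(\ref{eq:sumrule}), or
\begin{equation}
S\tau=C\,b,\qquad C=\frac{0.1747\fs\MeV}{N^2}.
\label{eq:C}
\end{equation}
This has a simple interpretation. By Eq.~(\ref{eq:ratio}), the peak stands $(3/\alpha N)^2$ times higher than the continuum at any coupling. Its area is proportional to $\Gamma$, while the mean time delay of a resonance is $\hbar/\Gamma$ \cite{Wigner}. Reducing $\epsilon$ spreads the same total delay over fewer events.

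\subsection{Lepton Pairs from $\eta$ Decays}
\label{sec:eta}

An experiment measures $b$ directly. For the projection we keep only $\eta\to\gamma\ell^+\ell^-$, whose spectrum is proportional to $D(m)\psi_\ell(m)$ with \cite{Landsberg}
\begin{equation}
D(m)=\frac{(1-r)^3}{m\,(1-m^2/\Lambda^2)^2},\qquad r=\frac{m^2}{m_\eta^2},
\end{equation}
and $\Lambda^{-2}=1.95\GeV^{-2}$ \cite{NA60}.

We normalize to the simulation of Ref.~\cite{TM}. True muonium is produced like an $A'$ with $m_0=211.3\MeV$ and $\epsilon=\alpha^2/2$. Table~I of that paper gives $3.4\times10^3$ decays in $15\fb$ for perfect reconstruction, with the kinematic cuts of Sec.~\ref{sec:lhcb} and an additional impact parameter (IP) cut.\footnote{The text of Ref.~\cite{TM} quotes a lower selection efficiency than its table implies. We use the table, on which its significances are based.} We double this yield to undo the stated 50\% dissociation of true muonium in material, and we do not correct for the IP cut. Equation~(\ref{eq:S}) then gives $7.0\times10^7$ pairs per MeV at $m_0$.

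In the collinear limit, the pair carries a fraction of the $\eta$ momentum that is uniform on $[r,1]$, and the acceptance grows with this fraction. Relative to its value at $m_0$, the acceptance is then at least $a(m)=\min\{1,(1-r_0)/(1-r)\}$. We use the same acceptance for muons, although they share momentum more evenly and so pass the cuts more often. For integrated luminosity $L$ and reconstruction efficiency ${\rm eff}_\ell$,
\begin{equation}
b\simeq\frac{7.0\times10^7}{\rm MeV}\,\frac{L}{15\fb}\,{\rm eff}_\ell\;a(m)\,\psi_\ell(m)\,\frac{D(m)}{D(m_0)} .
\label{eq:b}
\end{equation}
As a check, with the muon inputs given below, this predicts a resonant limit $\epsilon^2\simeq2\times10^{-8}$ at $300\MeV$. That lies in the range $10^{-8}$--$10^{-7}$ found in Ref.~\cite{ISTWX}.

\section{Baseline LHCb Selection}
\label{sec:lhcb}

\subsection{Lepton Pairs}

Following Refs.~\cite{ISTWX,TM}, we require:
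\begin{itemize}
\item two opposite-sign leptons with pseudorapidity between 2 and 5, $p>10\GeV$, and $p_{\rm T}>0.5\GeV$;
\item a pair with $p_{\rm T}>1\GeV$ that forms a good vertex, points back to the $pp$ collision, and passes the heavy-flavor veto;
\item a vertex upstream of the first detector material.
\end{itemize}
We require the pair to be neither prompt nor displaced, and we keep both signs of the reconstructed proper time $t$.

We take ${\rm eff}_\mu=0.5$ \cite{ISTWX} and ${\rm eff}_e=0.2$, the benchmark of Ref.~\cite{TM}. Let $f$ be the fraction of selected pairs that come from a $\gamma^*$. We assume $f=1$ for muons, where $\eta$ decays dominate at low mass \cite{ISTWX}, and $f=0.5$ for electrons to allow for combinatorial and misidentified pairs.

\subsection{Mass and Time Resolution}
\label{sec:res}

Let $K$ be the normalized signal line shape, and define $\sigma_m$ by
\begin{equation}
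I\equiv\int K^2\,dq=\frac{1}{2\sqrt\pi\,\sigma_m},
\end{equation}
which is the usual width when $K$ is Gaussian. We use $\sigma_m=4\MeV$ for muons \cite{ISTWX}. For electrons we use $\sigma_m=0.095\,m$, scaled from the $20\MeV$ of Ref.~\cite{TM}.

The flight-distance resolution is the quadrature sum of the two IP resolutions divided by the opening angle, with $\sigma_{\rm IP}=(11.0+13.1\GeV/p_{\rm T})\,\mu$m \cite{ITWX}. A symmetric pair of momentum $p$ has opening angle $2m\beta_\ell/p$, so $c\sigma_t=\sigma_{\rm IP}/(\sqrt2\beta_\ell)$. A representative lepton $p_{\rm T}$ of $0.9\GeV$ gives
\begin{equation}
\sigma_t\simeq60\fs/\beta_\ell ,
\end{equation}
somewhat worse than the $50\fs$ quoted in Ref.~\cite{ISTWX}.

Our response model consists of three assumptions.
\begin{enumerate}
\item For the signal, the error on $t$ is Gaussian with width $\sigma_t$ and is independent of the error on the mass. Appendix~\ref{app:corr} discusses correlations.
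\item The efficiency is constant for true decay times up to $15\sigma_t$. Later decays may be lost. With material at a transverse distance of $6$\,mm \cite{ITWX}, this holds for pair $p_{\rm T}\lesssim22\beta_\ell m$.
\item The background is locally flat in mass, and its expectation is known from the sidebands. This is also the convention of the $S/\sqrt B$ projections in Refs.~\cite{ITWX,ISTWX}.
\end{enumerate}

\section{Time-Weighted Search}
\label{sec:search}

\subsection{Backgrounds}

Write $s=t/\sigma_t$, let $\Phi$ be the standard normal distribution function, and let $Q(k)=1-\Phi(k)$. Prompt pairs form a Gaussian core in $s$, to which hard scattering and heavy-flavor decays add a tail. We do not model the shape of the background. We assume only that
\begin{equation}
B_k\equiv{\rm Prob}_{\rm bkg}(s>k)\le Q(k)+h_k ,\quad k=0,\dots,4 .
\label{eq:tails}
\end{equation}
The excess fractions $h_k$ can be measured in the mass sidebands.

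Reference~\cite{ISTWX} finds about $10^4$ heavy-flavor dimuons beyond $5\sigma_t$ in a $\pm2\sigma_m$ window for $15\fb$. If this is the only non-Gaussian background, every $h_k$ equals
\begin{equation}
h=\frac{10^4}{4\sigma_m\,b(15\fb)},
\label{eq:h}
\end{equation}
which ranges from $3\times10^{-5}$ at $250\MeV$ to $3\times10^{-4}$ at $450\MeV$. We define two benchmarks:
\begin{align}
\text{light tail:}\quad&h_k=10^{-4},\\
\text{heavy tail:}\quad&h_{0,\dots,4}=(200,200,50,10,3)\times10^{-4}.
\end{align}
In both, a fraction $h_5=10^{-4}$ lies beyond $s=5$. The heavy tail is our own allowance for additional backgrounds at intermediate decay times.

\subsection{Mean Decay Time}

For a test mass $m$ and a time weight $u$, we form the weighted count \cite{Barlow}
\begin{equation}
X=\sum_{{\rm pairs}\ i}K(q_i-m)\,u(s_i).
\end{equation}
The signal adds $SI\langle u\rangle_\lambda$ to its mean, where $\langle\cdot\rangle_\lambda$ is the average over the signal. The Poisson variance of the background is $(b/f)I\langle u^2\rangle_{\rm bkg}$. Since Eq.~(\ref{eq:C}) gives $S=Cb\lambda/\sigma_t$, the expected significance is
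\begin{equation}
Z=Z_1\,\frac{\lambda\langle u\rangle_\lambda}{\sqrt{\langle u^2\rangle_{\rm bkg}}},\qquad
Z_1\equiv\frac{C}{\sigma_t}\sqrt{\frac{fb}{2\sqrt\pi\,\sigma_m}} .
\label{eq:Z}
\end{equation}
The Gaussian approximation is adequate here, because even the least populated time bin used below holds thousands of background events at LHCb.

The choice $u=1$ is the resonant search, with $Z=\lambda Z_1$. The choice $u=s$ measures the mean decay time. As long as the decays occur inside the acceptance, $\langle s\rangle_\lambda=1/\lambda$, so
\begin{equation}
Z=Z_1\big/\sqrt{\langle s^2\rangle_{\rm bkg}}\qquad\text{at every coupling}.
\end{equation}
This requires only that the time measurement be unbiased. It holds for any shape of the resolution function.

\subsection{Event Weights}

More generally, the $n$th moment of the true decay time contributes $\lambda\cdot n!\,\lambda^{-n}$ to the numerator of Eq.~(\ref{eq:Z}). The zeroth moment grows with $\epsilon^2$, the first is constant, and the higher ones grow as $\epsilon^2$ falls. A weight that contains all of them should therefore do better than the mean alone at every coupling. It must also be bounded, to limit the effect of the tails. We choose
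\begin{equation}
\begin{array}{c|cccccc}
s&\le0&(0,1]&(1,2]&(2,3]&(3,4]&>4\\ \hline
u&2&3&6&14&48&100
\end{array}
\label{eq:u}
\end{equation}
for all masses and couplings.

In App.~\ref{app:proof} we prove that
\begin{equation}
\lambda\langle u\rangle_\lambda\ge9.4\qquad\text{for all }\lambda\ge0.2 .
\label{eq:num}
\end{equation}
The steps of $u^2$ at $s=0,\dots,4$ are $5$, $27$, $160$, $2108$, and $7696$. All are positive, so Eq.~(\ref{eq:tails}) gives $\langle u^2\rangle_{\rm bkg}\le V$, where
\begin{equation}
V=17.52+5h_0+27h_1+160h_2+2108h_3+7696h_4 .
\end{equation}
Inserting both inequalities into Eq.~(\ref{eq:Z}) gives our main result:
\begin{equation}
\boxed{\;Z\ge gZ_1\ \text{ for all }\ \epsilon^2\ge0.2\,\epsilon_\sigma^2,\qquad g=\frac{9.4}{\sqrt V}.\;}
\label{eq:bound}
\end{equation}
The light tail gives $g=2.18$ and the heavy tail gives $g=1.94$. One weighted mass spectrum tests all of these couplings, so there is no scan over the lifetime.

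The constant $g$ is close to the best possible. To show this we exhibit a least favorable background, as in robust testing \cite{Huber}. Take $\lambda=1.5$. From App.~\ref{app:proof}, the signal probabilities in the six bins of Eq.~(\ref{eq:u}) are
\begin{equation}
p_i=(0.2942,\,0.3351,\,0.2419,\,0.0955,\,0.02566,\,0.00762).
\nonumber
\end{equation}
Choose a background that saturates Eq.~(\ref{eq:tails}), with bin probabilities $r_i$, and that has the same shape as the signal within each bin. For any weight in mass and time, the Cauchy--Schwarz inequality gives
\begin{equation}
Z\le1.5\,Z_1\Big(\sum_i p_i^2/r_i\Big)^{1/2}.
\end{equation}
The sum is $2.300$ for the light tail and $1.758$ for the heavy tail, so $Z/Z_1$ is at most $2.28$ and $1.99$, respectively. Since $Z_1\propto\sqrt L$, no weight can guarantee the same significance under Eq.~(\ref{eq:tails}) with 10\% less data, even if it is tuned to the coupling.

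\subsection{Reach}

We set the reach by $Z\ge2$, as in Refs.~\cite{ITWX,ISTWX}. All couplings above $0.2\,\epsilon_\sigma^2$ are covered once
\begin{equation}
L\ge L_{\rm close}=15\fb\left(\frac{2}{g\,Z_1(15\fb)}\right)^2 .
\label{eq:L}
\end{equation}
A local significance of $5\sigma$ at all of them takes $6.25\,L_{\rm close}$.

The lower end of this range is well inside the reach of an ordinary displaced search. At $\lambda=0.2$, the signal fraction with $s>5$ is at least $e^{-0.98}-e^{-3}=0.33$, and Eq.~(\ref{eq:two}) below gives about $6Z_1$ for $h_5=10^{-4}$. We leave longer lifetimes to the displaced searches of Refs.~\cite{ITWX,ISTWX,TM}.

\begin{table*}
\begin{tabular}{ccccccccccc}
\hline\hline
$m$ [MeV]&pair&$N$&$\sigma_t$ [fs]&$\sigma_m$ [MeV]&$b$ [$10^6$/MeV]&$Z_1$&$g$&$0.2\,\epsilon_\sigma^2$ [$10^{-9}$]&$L_{\rm close}$ [fb$^{-1}$]&$L_{\rm sep}$ [fb$^{-1}$]\\
\hline
100&$ee$&1&60&9.5&33&2.04&1.94&9.0&3.8&17\\
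150&$ee$&1&60&14&21&1.34&1.94&6.0&8.9&39\\
200&$ee$&1&60&19&15&0.97&1.94&4.5&17&75\\
250&$\mu\mu$&1.73&112&4&19&0.60&2.22&1.1&34&150\\
300&$\mu\mu$&1.90&85&4&15&0.59&2.22&1.1&35&170\\
350&$\mu\mu$&2.03&75&4&9.6&0.46&2.20&1.0&57&300\\
400&$\mu\mu$&2.15&71&4&5.2&0.32&2.17&0.9&120&700\\
450&$\mu\mu$&2.29&68&4&2.0&0.19&2.07&0.8&400&2700\\
\hline\hline
\end{tabular}
\caption{Estimated luminosity needed to cover all $\epsilon^2\ge0.2\,\epsilon_\sigma^2$, with the time-weighted search ($L_{\rm close}$) and with separate resonant and displaced searches ($L_{\rm sep}$, Sec.~\ref{sec:compare}). The values of $b$ and $Z_1$ are for $15\fb$. Electron rows use the heavy tail, and muon rows use Eq.~(\ref{eq:h}). We take $R\simeq0.02$, $0.09$, $0.18$, and $0.31$ at $300$, $350$, $400$, and $450\MeV$.}
\label{tab:reach}
\end{table*}

The results are given in Table~\ref{tab:reach}. The heavy tail would raise $L_{\rm close}$ in the muon rows by at most about 30\%.

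Independent samples $j$ can be combined by adding their statistics, each normalized to unit variance, with coefficients $g_jZ_{1,j}$. Where Eq.~(\ref{eq:bound}) holds for each of them, this gives
\begin{equation}
Z^2\ge\sum_jg_j^2Z_{1,j}^2 .
\label{eq:comb}
\end{equation}
Both lepton channels matter just above the dimuon threshold. At $225\MeV$, for example, $Z_1=0.37$ for electrons and $0.47$ for muons, which together give $L_{\rm close}\simeq37\fb$.

Evaluating Eq.~(\ref{eq:L}) between the tabulated masses, we find that the gap closes from $100\MeV$ up to
\begin{equation}
m\simeq190,\ 330,\ 440\MeV\quad\text{for}\quad15,\ 50,\ 300\fb .
\end{equation}
Lower masses are covered by Ref.~\cite{ITWX}. These numbers inherit the uncertainties of their inputs through
\begin{equation}
L_{\rm close}\propto\frac{N^4\sigma_t^2\sigma_m}{f\,(b/L)},
\end{equation}
and we regard the luminosities as uncertain by a factor of two to three. The electron rows are the least secure, since $f$ and the tails are assumed, and sideband interpolation is harder with a wide peak. The ratio $L_{\rm sep}/L_{\rm close}$ depends on the inputs only through the tail fractions.

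\section{Possible Improvements}
\label{sec:improve}

We have omitted $\pi^0$ decays, which contribute below $135\MeV$, and $\eta'$, $\omega$, and $\rho$ decays, which matter as the $\eta$ spectrum ends. Each source increases $b$, and Eq.~(\ref{eq:sumrule}) holds for their sum. The resolutions also vary from event to event, and Eq.~(\ref{eq:comb}) shows how to exploit this by sorting events into categories. The figure of merit for optimizing a selection is $\sum_jf_jb_j/(\sigma_{t,j}^2\sigma_{m,j})$.

The search needs only a histogram in $q$ and $s$, so it can be accumulated online without storing full events. The trigger must not bias the decay time.

If the $A'$ also decays invisibly, with visible branching fraction $\mathcal B_{\rm vis}$, our derivation holds with $N\to N/\mathcal B_{\rm vis}$. The bound is still independent of $\epsilon$ at fixed $\mathcal B_{\rm vis}$, and $Z_1$ is multiplied by $\mathcal B_{\rm vis}^2$.

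\section{Comparison to Other Searches}
\label{sec:compare}

We compare the strategies on the same sample and with the same response. Reference~\cite{ISTWX}, on which the current dimuon projection \cite{Snowmass} rests, counts events in a $\pm2\sigma_m$ window. Relative to weighting by $K$, this multiplies $Z$ by $0.954\,(2\sqrt\pi/4)^{1/2}=0.90$. Its displaced region begins at $s=5$. Granting the prompt region the entire signal, the two significances are
\begin{equation}
Z_{\rm res}=0.90\,\lambda Z_1,\qquad Z_{\rm dis}=0.90\,\lambda Z_1\frac{P_5(\lambda)}{\sqrt{h_5}},
\label{eq:two}
\end{equation}
where $P_k$ is the signal fraction with $s>k$. Averaging the exponential decay law over the Gaussian error gives $P_5\le e^{\lambda^2/2-5\lambda}$. This bound equals $\sqrt{h_5}$ at
\begin{equation}
\lambda_*=5-\sqrt{25+\ln h_5}.
\end{equation}
At that coupling, neither search exceeds $g_{\rm sep}Z_1$, where $g_{\rm sep}=0.90\,\lambda_*$. The separate searches therefore leave a gap until the luminosity reaches at least
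\begin{equation}
L_{\rm sep}=(g/g_{\rm sep})^2\,L_{\rm close}.
\end{equation}

For $h_5=10^{-4}$ we have $g_{\rm sep}=0.92$, and the luminosity ratio is $5.6$ for the light tail and $4.4$ for the heavy tail. When all $h_k$ equal $10^{-5}$ or $10^{-3}$, it is $3.5$ or $7.1$. With the published dimuon background of Eq.~(\ref{eq:h}), it rises from $4.5$ at $250\MeV$ to $6.7$ at $450\MeV$. With our inputs, the separate dimuon searches close the gap at no mass with $50\fb$, and only up to about $350\MeV$ with $300\fb$.

The two-bin likelihood of Ref.~\cite{Williams}, which divides the same mass window at $s=3$, is the closest earlier method. In our notation it gives
\begin{equation}
Z=0.90\,\lambda Z_1\left[\frac{(1-P_3)^2}{1-B_3}+\frac{P_3^2}{B_3}\right]^{1/2}.
\end{equation}
At $\lambda=1.5$ this is $1.76\,Z_1$ for the light tail and $1.60\,Z_1$ for the heavy tail. Had that method been applied to the LHCb projections, it would have recovered much of our gain. It still needs about $1.5$ times more data than Eq.~(\ref{eq:bound}). In each of these comparisons, a factor of $1.24$ comes from weighting in mass, which any line-shape fit also achieves.

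Between $100\MeV$ and the dimuon threshold, Table~\ref{tab:reach} replaces the interpolation of Ref.~\cite{Snowmass} with a calculation. That reference argues that the reach is ultimately limited by lifetime acceptance rather than by luminosity. Equation~(\ref{eq:bound}) shows that there is no such limit at short lifetimes, where the statistical significance grows as $\sqrt L$ at every coupling.

\section{Summary}
\label{sec:summary}

The total decay time carried by dark photons is fixed by the SM lepton-pair spectrum and does not depend on the kinetic mixing. Whether an experiment can close the gap between its resonant and displaced searches is therefore decided by one number, $Z_1$. For our benchmark backgrounds, the fixed weight of Eq.~(\ref{eq:u}) closes the gap once $Z_1\gtrsim1$, and no other weight can guarantee this with appreciably less data.

In the dimuon channel at LHCb, this takes $4.5$--$6.7$ times less luminosity than the strategy behind the current projection. We estimate that gap-free coverage extends from the $100\MeV$ of the charm-meson search to about $190\MeV$ with the same luminosity, and to about $440\MeV$ with the full planned data set. Confirming these masses requires a measurement of the dielectron purity and of the tail fractions $h_k$, both of which are accessible in LHCb data.

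\appendix

\section{Proof of the Significance Bound}
\label{app:proof}

We prove Eq.~(\ref{eq:num}). For the signal, $s=y+n$, where $y$ is exponential with rate $\lambda$ and $n$ is standard normal with density $\phi$. Ignore the finite acceptance at first. Integration by parts gives $P_k=Q(k)+J_k$, where
\begin{equation}
J_k(\lambda)=\int_0^\infty\!e^{-\lambda y}\phi(y-k)\,dy=e^{\lambda^2/2-k\lambda}\,\Phi(k-\lambda),
\end{equation}
and differentiation gives $J_k'=(\lambda-k)J_k-\phi(k)$. The steps of $u$ at $k=0,\dots,4$ are $d_k=(1,3,8,34,52)$. Therefore
\begin{equation}
\langle u\rangle_\lambda=U+J(\lambda),\qquad J=\sum_kd_kJ_k ,
\end{equation}
with $U=2+\sum_kd_kQ(k)=3.2055$.

The function $J$ is the Laplace transform of a positive function, so $\ln J$ is convex by H\"older's inequality and lies above each of its tangents. For any $\lambda_0$, with $\mu=-J'(\lambda_0)/J(\lambda_0)$,
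\begin{equation}
\lambda\langle u\rangle_\lambda\ge F(\lambda)\equiv\lambda U+\lambda J(\lambda_0)\,e^{-\mu(\lambda-\lambda_0)} .
\end{equation}
The derivative
\begin{equation}
F'=U+J(\lambda_0)\,(1-\mu\lambda)\,e^{-\mu(\lambda-\lambda_0)}
\end{equation}
decreases for $\lambda<2/\mu$ and increases for $\lambda>2/\mu$. We use three tangents:
\begin{equation}
\begin{array}{c|ccc}
\lambda_0&0.25&1&1.5\\ \hline
J_0&0.41403&0.26158&0.20578\\
J_1&0.62142&0.30327&0.21206\\
J_2&0.60072&0.18773&0.10604\\
J_3&0.48591&0.08022&0.03193\\
J_4&0.37952&0.03016&0.00759\\ \hline
J&43.340&6.969&3.171\\
\mu&3.019&1.882&1.302
\end{array}
\nonumber
\end{equation}

Decays with $y>15$ have probability $e^{-15\lambda}$ and weight at most $100$. Losing them lowers $\lambda\langle u\rangle_\lambda$ by at most $\delta(\lambda)=100\,\lambda e^{-15\lambda}$, which is decreasing for $\lambda\ge0.2$. There are three cases.
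\begin{itemize}
\item For $0.2\le\lambda\le0.4$, take $\lambda_0=0.25$. The interval lies below $2/\mu$, so $F$ is concave and is smallest at an endpoint. We have $F(0.2)=10.72$, $F(0.4)=12.30$, and $\delta<1.00$. Hence $F-\delta>9.7$.
\item For $0.4\le\lambda\le1.2$, take $\lambda_0=1$. Since $F'(1.2)=-2.8$ is negative, $F'$ can change sign on the interval only from positive to negative, and $F$ is again smallest at an endpoint. We have $F(0.4)=9.90$, $F(1.2)=9.59$, and $\delta<0.10$. Hence $F-\delta>9.48$.
\item For $\lambda\ge1.2$, take $\lambda_0=1.5$. The minimum of $F'$ is $F'(2/\mu)=0.18$, so $F$ is increasing. We have $F(1.2)=9.47$ and $\delta<10^{-5}$. Hence $F-\delta>9.46$.
\end{itemize}
This proves Eq.~(\ref{eq:num}). The probabilities $p_i$ used in Sec.~\ref{sec:search} are the successive differences of $1,P_0,\dots,P_4,0$ at $\lambda=1.5$.

\section{Mass--Time Correlations}
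\label{app:corr}

Multiple scattering changes the opening angle and the vertex position together, so the mass and time errors are correlated in practice. The mean-time test is unaffected whenever the joint error distribution is symmetric under reversing both errors. The line shape $K$ is then even, and the $K$-weighted time error averages to zero.

For a Gaussian response, a correlation can only improve the optimal sensitivity. Let the errors have unit variance and correlation $\rho$, let $\kappa^2=\rho^2/(1-\rho^2)$, and let the background be flat in mass and Gaussian in $s$. For true decay times with density $w(y)$ on a finite range, the optimal $Z^2$ is proportional to the integral of the squared signal density divided by the background density. The Gaussian integrals give
\begin{equation}
Z^2\propto\int\!dy\,dy'\,w(y)w(y')\,\frac{e^{yy'-\kappa^2(y-y')^2/4}}{\sqrt{1-\rho^2}} .
\end{equation}
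Let $\tilde v(\omega)$ be the Fourier transform of $w(y)e^{y^2/2}$. The expression becomes
\begin{equation}
Z^2\propto\int\!d\omega\,|\tilde v(\omega)|^2\,\frac{e^{-\omega^2/(2+\kappa^2)}}{\sqrt{1-\rho^2/2}},
\end{equation}
whose integrand increases with $\rho^2$ at every $\omega$. Attaining this optimum requires a weight that does not factorize in mass and time. We have not extended this argument to non-Gaussian backgrounds, for which independence remains an assumption of Eq.~(\ref{eq:bound}).

\section{Belle II Reach}

The bound also applies to $e^+e^-\to\gamma A'$. For $m\ll\sqrt s=10.58\GeV$, the signal cross section is $\epsilon^2\sigma_\gamma$, where \cite{EST}
\begin{equation}
\frac{d\sigma_\gamma}{d\cos\theta}=\frac{2\pi\alpha^2}{s}\,\frac{1+\cos^2\theta}{1-\cos^2\theta}.
\end{equation}
The range $|\cos\theta|<0.7$ gives $\sigma_\gamma=2.4$\,nb. Below the dimuon threshold, Eq.~(\ref{eq:S}) then gives $b=3.7\times10^6/m$ per ab$^{-1}$ before efficiencies.

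We assume $\sigma_t=30\fs$ (an IP resolution of about $13\,\mu$m), $\sigma_m=2\MeV$, a product of efficiency and purity of $0.5$, and the heavy tail. Then $Z_1=0.30$ at $100\MeV$ for $1\,{\rm ab}^{-1}$, and
\begin{equation}
L_{\rm close}\simeq12\,{\rm ab}^{-1}\times\frac{m}{100\MeV}.
\end{equation}
Decays up to $15\sigma_t$ stay inside the beam pipe for $m\gtrsim70\MeV$. With these assumed inputs, Belle~II could close the gap between $70\MeV$ and the dimuon threshold with half of its planned $50\,{\rm ab}^{-1}$. The search would use the decay times of vertices within $2$\,mm of the beam, a region that Ref.~\cite{Ferber} leaves to the resonant search.

\begin{thebibliography}{99}
\bibitem{Holdom} L.~B.~Okun, Sov.\ Phys.\ JETP {\bf 56}, 502 (1982); B.~Holdom, Phys.\ Lett.\ B {\bf 166}, 196 (1986).
\bibitem{prompt} BaBar Collaboration, Phys.\ Rev.\ Lett.\ {\bf 113}, 201801 (2014); NA48/2 Collaboration, Phys.\ Lett.\ B {\bf 746}, 178 (2015).
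\bibitem{LHCb} LHCb Collaboration, Phys.\ Rev.\ Lett.\ {\bf 120}, 061801 (2018); {\bf 124}, 041801 (2020).
\bibitem{FASER} FASER Collaboration, arXiv:2612.35105.
\bibitem{review} A.~Caputo and R.~Essig, arXiv:2603.08430.
\bibitem{ITWX} P.~Ilten, J.~Thaler, M.~Williams, and W.~Xue, Phys.\ Rev.\ D {\bf 92}, 115017 (2015), arXiv:1509.06765.
\bibitem{ISTWX} P.~Ilten, Y.~Soreq, J.~Thaler, M.~Williams, and W.~Xue, Phys.\ Rev.\ Lett.\ {\bf 116}, 251803 (2016), arXiv:1603.08926.
\bibitem{TM} X.~Cid~Vidal, P.~Ilten, J.~Plews, B.~Shuve, and Y.~Soreq, Phys.\ Rev.\ D {\bf 100}, 053003 (2019), arXiv:1904.08458.
\bibitem{FIPs} {\it Feebly Interacting Particles: FIPs at LHCb}, arXiv:2510.05257.
\bibitem{Snowmass} D.~Craik, P.~Ilten, D.~Johnson, and M.~Williams, arXiv:2203.07048.
\bibitem{HPS} HPS Collaboration, arXiv:2212.10629.
\bibitem{Ferber} T.~Ferber, C.~Garcia-Cely, and K.~Schmidt-Hoberg, arXiv:2202.03452.
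\bibitem{Williams} M.~Williams, JINST {\bf 10}, P06002 (2015), arXiv:1503.04767.
\bibitem{BEST} J.~D.~Bjorken, R.~Essig, P.~Schuster, and N.~Toro, Phys.\ Rev.\ D {\bf 80}, 075018 (2009).
\bibitem{Wigner} E.~P.~Wigner, Phys.\ Rev.\ {\bf 98}, 145 (1955); F.~T.~Smith, Phys.\ Rev.\ {\bf 118}, 349 (1960).
\bibitem{Landsberg} L.~G.~Landsberg, Phys.\ Rep.\ {\bf 128}, 301 (1985).
\bibitem{NA60} NA60 Collaboration, Phys.\ Lett.\ B {\bf 677}, 260 (2009).
\bibitem{Barlow} R.~Barlow, J.\ Comput.\ Phys.\ {\bf 72}, 202 (1987).
\bibitem{Huber} P.~J.~Huber, Ann.\ Math.\ Statist.\ {\bf 36}, 1753 (1965).
\bibitem{EST} R.~Essig, P.~Schuster, and N.~Toro, Phys.\ Rev.\ D {\bf 80}, 015003 (2009).
\end{thebibliography}

\end{document}
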